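\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ex}{\mathbb E}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ub}{\bar U}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \textbf{#1.}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
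\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-rigidity for nonlinear hyperbolic systems]{Non-rigidity of the absolutely continuous gradient of solutions to nonlinear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Alberti's theorem on gradients to solutions of quasilinear symmetrizable hyperbolic systems in two or more space dimensions. If the characteristic polynomial has no linear or repeated factor, every integrable matrix field on a space-time strip is the absolutely continuous part of the spatial derivative of a continuous $BV$ solution. An analogous statement holds for irrotational compressible Euler flows. In the presence of a strictly convex entropy, these solutions are the only entropy solutions with their initial data. In particular, the $SBV$ regularity of genuinely nonlinear systems fails in every space dimension greater than one. We also prove a Lusin-type property.
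\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Alberti \cite[Theorem 3]{Alb}, the absolutely continuous part of the derivative of a $BV$ function can be any integrable vector field, although the full derivative is curl-free. De Masi and Gasparetto \cite{DMG} extended this fact to a class of linear first-order constraints $\mathcal A\mu=0$. Both proofs fill the space with rescaled copies of compactly supported solutions of the constraint.

This paper deals with constraints which have no such solutions, and whose solutions cannot be added. They are the quasilinear hyperbolic systems
\begin{equation}\label{eq:sys}
\de_tU+\sum_{j=1}^nA_j(U)\de_jU=0,\qquad U\colon Q:=[0,1]\times\R^n\to\R^m .
\end{equation}
We work near a constant state $\Ub$. We assume that the matrices $A_j$ are smooth and \emph{symmetrizable}: there is a smooth, symmetric, positive definite $S(U)$ such that each $SA_j$ is symmetric. This covers all conservation laws with a strictly convex entropy, meaning one with positive definite Hessian.

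A \emph{smooth solution} is a solution $U\in C^\infty(Q,\R^m)$ such that $U-\Ub$ has bounded support. A \emph{continuous $BV$ solution} is a continuous map such that $U-\Ub\in BV$ and \eqref{eq:sys} holds as an identity between measures in the open strip. We write $\nabla U$ for the density of the absolutely continuous part of the spatial derivative $D_xU$. Since $U$ is continuous, the remainder is the Cantor part.

\begin{question}\label{q:main}
Given $F\in L^1(Q,\R^{m\times n})$, is there a continuous $BV$ solution of \eqref{eq:sys} with $\nabla U=F$ almost everywhere?
\end{question}

There are two reasons to expect a negative answer. First, $F$ depends on $n+1$ variables, while a solution should be determined by its initial datum. Second, nonlinearity is known to destroy Cantor parts. For $n=1$, entropy solutions belong to $SBV$ at all but countably many times: this was proved by Ambrosio and De Lellis \cite{ADL} for uniformly convex scalar laws, and by Bianchini and Caravenna \cite{BC} for strictly hyperbolic, genuinely nonlinear systems with data of small variation. There, a continuous solution with $\nabla U=0$ almost everywhere is constant.

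We show that for $n\ge2$ the answer is usually positive, because of the curvature of the characteristic cone. Let $A(U,\xi)=\sum_j\xi_jA_j(U)$.

\begin{definition}
A \emph{curved mode} is a pair $(\xi,r)$, where $\xi\in\R^n\setminus\{0\}$ and $r$ is an eigenvector of $A(\Ub,\xi)$ whose eigenvalue is simple and has, as a function of $\xi$, a nonzero Hessian at that point. We denote by $\Wc\subset\R^{m\times n}$ the span of the matrices $r\otimes\xi$ over all curved modes, and by $\Pi$ the orthogonal projection onto $\Wc$.
\end{definition}

Throughout the paper, $\omega\colon(0,\infty)\to(0,\infty)$ is any nondecreasing function with $\omega(\ell)/\ell\to\infty$ as $\ell\to0$. Our first result says that the component of $\nabla U$ in $\Wc$ is completely free.

\begin{theorem}\label{thm:main}
There are $\delta_0,C>0$, depending only on the system and on $\Ub$, with the following property. Let $U_0$ be a smooth solution with $\norm{U_0-\Ub}_{C^2(Q)}\le\delta_0$, let $F\in L^1(Q,\Wc)$ and let $\eps>0$. Then there is a continuous $BV$ solution $U$ such that:
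\begin{enumerate}[label=\alph*)]
\item $\Pi\nabla U=F$ almost everywhere;
\item $|U-U_0|\le\eps$, and $U-U_0$ has modulus of continuity $\omega$;
\item $D_x(U-U_0)$ has mass at most $C\norm{F-\Pi\nabla U_0}_{L^1(Q)}$. If $F\in C([0,1],L^1(\R^n))$, then also
\[
\sup_t|D_x(U-U_0)(t,\cdot)|(\R^n)\le C\sup_t\norm{(F-\Pi\nabla U_0)(t,\cdot)}_{L^1(\R^n)};
\]
\item if \eqref{eq:sys} is, after a smooth change of unknown, a system of conservation laws with a strictly convex entropy on a convex state space, then $U$ is an entropy solution. It is the only one with datum $U(0,\cdot)$ and values in a compact subset of the state space.
\end{enumerate}
\end{theorem}

No smallness is required of $F$. The modulus in b) is optimal, since a Lipschitz function has no Cantor part. For scalar equations and for $n=1$ one has $\Wc=\{0\}$. At the other extreme we have the following.

\begin{corollary}\label{cor:generic}
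Assume that the polynomial $\det(\tau\,\mathrm{Id}+A(\Ub,\xi))$ has neither a linear nor a repeated factor. This holds, for instance, if $n\ge2$, $m$ is even and the system is strictly hyperbolic. Then $\Wc=\R^{m\times n}$, and Question \ref{q:main} has a positive answer.
\end{corollary}

The second result concerns the compressible Euler equations
\begin{equation}\label{eq:euler}
\de_t\rho+\dive(\rho v)=0,\qquad \de_t(\rho v)+\dive(\rho v\otimes v)+\nabla p(\rho)=0,
\end{equation}
where $p$ is smooth, $p'>0$, $U=(\rho,v)$ and $\Ub=(\bar\rho,0)$ with $\bar\rho>0$. Shear flows carry Cantor parts for the trivial reason that vorticity waves are linearly degenerate. The significant case is that of irrotational flows. They contain only sound waves, which are genuinely nonlinear for a polytropic gas.

\begin{theorem}\label{thm:euler}
Let $n\ge2$. For \eqref{eq:euler} one has $\Wc=\R^n\times\R^{n\times n}_{\rm sym}$, and if $U_0$ is irrotational, then $U$ in Theorem \ref{thm:main} can be chosen irrotational. In particular:
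\begin{enumerate}[label=\alph*)]
\item for all $f\in L^1(Q,\R^n)$ and $H\in L^1(Q,\R^{n\times n}_{\rm sym})$ there is an irrotational continuous $BV$ solution with $\nabla\rho=f$ and $\nabla v=H$ almost everywhere;
\item there are irrotational solutions, H\"older continuous with every exponent less than one and with arbitrarily small $\sup_t|D_xU(t,\cdot)|(\R^n)$, such that $D_xU(t,\cdot)$ is a nonzero, purely Cantor measure for almost every $t$.
\end{enumerate}
Each of these flows is the only bounded entropy solution with its initial datum and with density bounded away from zero.
\end{theorem}

Thus the theorem of Bianchini and Caravenna does not extend to several space dimensions, and no selection criterion among entropy solutions can restore it. The third result is a counterpart of \cite[Theorem 1]{Alb}.

\begin{theorem}\label{thm:lusin}
Let $\Omega\subset Q$ have finite measure, let $F\in L^1(\Omega,\Wc)$ and let $\eps>0$. There are a continuous solution $U$ of \eqref{eq:sys} with $U-\Ub\in W^{1,1}$ and a set $E$ of measure less than $\eps$ such that
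\[
\Pi\nabla U=F\ \text{ in }\Omega\setminus E,\qquad |U-\Ub|\le\eps,\qquad\norm{\nabla U}_{L^1(Q)}\le C\norm{F}_{L^1(\Omega)},
\]
where $C$ depends only on the system and on $\Ub$. For \eqref{eq:euler}, $U$ can be chosen irrotational.
\end{theorem}

We do not know whether $U$ can be taken of class $C^1$, as in Alberti's theorem.

Let us compare these statements with earlier work. For linear constraints, the singular part is restricted by the theorem of De Philippis and Rindler \cite{DPR}, and the absolutely continuous part is studied in \cite{DMG} and by Arroyo-Rabasa \cite{AR}. Even linear hyperbolic systems lie outside the class treated in \cite{DMG}, see Remark \ref{rem:linear}. One-dimensional $SBV$ regularity was developed further in \cite{BY,ACM}, and it holds in every dimension for gradients of viscosity solutions of uniformly convex Hamilton--Jacobi equations \cite{BDR}. Brenner \cite{Bre} and Rauch \cite{Rau} showed that $L^1$ and $BV$ estimates fail for most multidimensional systems. Their results do not describe the solutions that do have bounded variation. Convex integration produces very flexible entropy solutions of \eqref{eq:euler}, see \cite{DLS}, but those are not determined by their data.

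Our solutions are limits of exact smooth solutions. At each step we add many high-frequency waves, which multiply a component of $F-\Pi\nabla U$ by an oscillating factor of mean one. The error concentrates on a null set, as in a Riesz product (see \cite{LN} for a recent use of these products in $BD$). We measure the progress in $L^{1/2}$, an idea from Aleksandrov's construction of inner functions \cite{Ale}.

There are two obstacles. The first is that a wave cannot be switched off when it leaves the region where it is needed. We therefore place the waves on tubes which are disjoint in that region and overlap heavily elsewhere, where they cancel in $L^1$. This use of Besicovitch sets goes back to Fefferman \cite{Fef}; see \cite{Tao} for its role in estimates for the wave equation. The second obstacle is that the gradients become unbounded, so that shocks and caustics could appear at once. We carry along the iteration a family of globally smooth phases, and prove by averaging that it survives the addition of a wave travelling in another direction. A single wave is built by the geometric optics of Choquet-Bruhat \cite{CB} and Gu\`es \cite{Gue}.

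In Section \ref{sec:red} we fix the notation and reduce Theorem \ref{thm:main} to one iteration step. Section \ref{sec:waves} constructs the waves, and Section \ref{sec:loc} localizes them and completes the step. Section \ref{sec:ex} contains the proofs of Theorem \ref{thm:euler} and Corollary \ref{cor:generic}, and shows that $\Wc$ cannot be enlarged in general. Theorem \ref{thm:lusin} is proved in Section \ref{sec:lusin}.

\section{Notation and reduction of the problem}\label{sec:red}

\begin{center}
\begin{tabular}{lp{0.74\textwidth}}
$z=(t,x)$, $\nabla$, $\mathrm d$ & point of $Q$, gradient in $x$, differential in $U$;\\
$|E|$, $M:M'$ & Lebesgue measure of $E$, scalar product of matrices;\\
$\av f$ & mean of $f$ in the variable $\theta\in\mathbb T=\R/2\pi\mathbb Z$;\\
$\norm{g}_1$, $\norm{g}_{\infty,1}$ & norms of $L^1(Q)$ and of $L^\infty([0,1],L^1(\R^n))$;\\
$\norm V_*$ & $\norm V_\infty+\sup_t\norm{V(t,\cdot)}_{L^1}+\sup_{z\ne z'}|V(z)-V(z')|/\omega(|z-z'|)$;\\
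$\Ec(g)$ & $\int_Q|g|^{1/2}e^{-|x|}\,dz$;\\
$\Lc_UV$ & linearized operator $\de_tV+\sum_jA_j(U)\de_jV+\sum_j(\mathrm dA_j(U)V)\de_jU$.
\end{tabular}
\end{center}

We may assume $N:=\dim\Wc\ge1$. Choose curved modes whose matrices $r\otimes\xi$ form a basis of $\Wc$, and call $\xi^1,\dots,\xi^N$ their frequencies. Near $(\Ub,\xi^i)$ let $\lambda^i(U,\xi)$ be the corresponding eigenvalue, with smooth right and left eigenvectors $r^i,l^i$ such that $l^ir^i=1$. The group velocity $b^i=\nabla_\xi\lambda^i$ satisfies $b^i_j=l^iA_jr^i$ and $b^i\cdot\xi=\lambda^i$.

For $i\ne j$, the function $(\xi,\xi')\mapsto b^i(\Ub,\xi)\cdot\xi'-\lambda^j(\Ub,\xi')$ has nonzero Hessian in $\xi'$, so its zero set is nowhere dense. After a small perturbation of the modes, we may assume that it does not vanish at $(\xi^i,\xi^j)$. Pick $e^i\in\R^n$ with $|\nabla^2_\xi\lambda^i(\Ub,\xi^i)[e^i,e^i]|=1$, and a basis $P^{N+1},\dots,P^{mn}$ of $\Wc^\perp$. Fix $0<\delta<\frac12\min_i\{1,|e^i|\}$ so small that, whenever $|U-\Ub|\le2\delta$ and $|\zeta^i-\xi^i|\le2\delta$ for all $i$:
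\begin{enumerate}[label=(D\arabic*)]
\item $\frac12\le|\nabla_\xi^2\lambda^i(U,\zeta^i)[e,e]|\le2$ if $|e-e^i|\le\delta$;
\item $b^i(U,\zeta^i)\cdot\zeta^j\ne\lambda^j(U,\zeta^j)$ if $i\ne j$;
\item the matrices $r^i(U,\zeta^i)\otimes\zeta^i$, together with $P^{N+1},\dots,P^{mn}$, form a basis of $\R^{m\times n}$.
\end{enumerate}

\begin{definition}[phase families, admissible solutions]
Let $U$ be a smooth solution. A \emph{family of type $i$} for $U$ consists of a nondegenerate compact interval $I$ and of functions $\psi(z,s),\alpha(z,s)\in C^\infty(Q\times I)$ with the following properties. Setting
\[
X=\de_t+b^i(U,\nabla\psi)\cdot\nabla,\qquad\kappa=l^i(U,\nabla\psi)\,\Lc_U\big[r^i(U,\nabla\psi)\big],
\]
we have
\begin{gather}
\de_t\psi+\lambda^i(U,\nabla\psi)=0,\qquad X\alpha+\kappa\alpha=0,\label{eq:eik}\\
\sup_{Q\times I}\big(|U-\Ub|+|\nabla\psi-\xi^i|+|\nabla\de_s\psi-e^i|+|\alpha-1|\big)<\delta.\label{eq:close}
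\end{gather}
Moreover, $\psi=(\xi^i+se^i)\cdot x-t\lambda^i(\Ub,\xi^i+se^i)$ and $\alpha=1$ outside a compact set.

The functions $\psi(\cdot,s)$ are the \emph{phases} of the family, and the integral curves of $X$ at the parameter $s$ are its \emph{$s$-rays}. We put $P^i(z,s)=r^i(U,\nabla\psi)\otimes\nabla\psi$. The family is \emph{transversal} to a function $\phi(z)$ if $\inf_{Q\times I}|X\phi|>0$.

An \emph{admissible solution} is a smooth solution together with one family of each type $i$, with interval $I^i$, and a marked point $s^i\in I^i$. We then write $P^i(z)=P^i(z,s^i)$, and denote by $\Lambda^1(z),\dots,\Lambda^{mn}(z)$ the basis dual to $P^1(z),\dots,P^{mn}$.
\end{definition}

By (D3), both bases range in a fixed compact set of bases, and $\Lambda^1,\dots,\Lambda^N$ span $\Wc$. Note that admissibility puts no bound on $\nabla U$, $\nabla^2\psi$ or $\kappa$, and no lower bound on the length of the intervals.

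\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\alph*)]
\item If $\delta_0$ is small, every smooth solution with $\norm{U-\Ub}_{C^2}\le\delta_0$ can be made admissible.
\item A family is transversal to the phases of every family of another type. Its restriction to a compact subinterval $I'$ is transversal to its own phases $\psi(\cdot,s')$ with $s'\notin I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Solve \eqref{eq:eik} by characteristics, with $\psi=(\xi^i+se^i)\cdot x$ and $\alpha=1$ at $t=0$, for $|s|\le\delta_0$. The Hamiltonian $\lambda^i(U(z),\xi)$ is $O(\delta_0)$-close in $C^2$ to $\lambda^i(\Ub,\xi)$. Hence the map which sends $(y,s)$ to the position and momentum at time $t$ of the characteristic issued from $y$ is $O(\delta_0)$-close in $C^1$ to $(y+tb^i(\Ub,\xi^i+se^i),\,\xi^i+se^i)$. The position is therefore a diffeomorphism in $y$, so $\psi$ is smooth on $Q\times I$. Moreover $\nabla\psi-\xi^i$, $\nabla^2\psi$ and $\nabla\de_s\psi-e^i$ are $O(\delta_0)$, and then so are $\kappa$ and $\alpha-1$.

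b) If $\phi$ is a phase of type $j$, then
\begin{equation}\label{eq:Xphi}
X\phi=b^i(U,\nabla\psi)\cdot\nabla\phi-\lambda^j(U,\nabla\phi).
\end{equation}
For $j\neq i$ we use (D2). For $\phi=\psi(\cdot,s')$, since $b^i\cdot\xi=\lambda^i$, the right-hand side is minus the remainder in the first-order Taylor expansion of $\lambda^i(U,\cdot)$ at $\nabla\psi$. By \eqref{eq:close}, $\nabla\phi-\nabla\psi=(s'-s)e$ with $|e-e^i|<\delta$. So (D1) gives $|X\phi|\ge(s'-s)^2/4$.
\end{proof}

The next statement is the iteration step. It is proved in Section \ref{sec:loc}.

\begin{proposition}\label{prop:step}
There are absolute constants $q_0,c,C>0$ such that the following holds. Let $U$ be admissible, $G\in L^1(Q,\R^{m\times n})$, $i\le N$, $0<q\le q_0$ and $\eps>0$. Then there is an admissible $\hat U$ such that the functions $g_j=\Lambda^j:(G-\nabla U)$ and $\hat g_j=\hat\Lambda^j:(G-\nabla\hat U)$ satisfy, for all $j\le mn$,
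\begin{gather}
\norm{\hat U-U}_*+\norm{\hat\Lambda^j-\Lambda^j}_\infty\le\eps,\label{eq:s1}\\
\norm{\hat g_j}_1\le(1+Cq^4)\norm{g_j}_1+\eps,\label{eq:s2}\\
\Ec(\hat g_j)\le\Ec(g_j)+\eps,\qquad\Ec(\hat g_i)\le(1-cq^2)\Ec(g_i)+\eps.\label{eq:s3}
\end{gather}
If $G\in C([0,1],L^1(\R^n))$, then \eqref{eq:s2} can be required for $\norm\cdot_{\infty,1}$ as well.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=F+(1-\Pi)\nabla U_0$, so that $G-\nabla U_0=F-\Pi\nabla U_0$. If this field vanishes we take $U=U_0$, so assume that it does not.

\step{Definition of the sequence} By Lemma \ref{lem:basic}, $U_0$ is admissible. We obtain $U_\nu$ from $U_{\nu-1}$ by applying Proposition \ref{prop:step} for $i=1,\dots,N$ in turn, with $q=q_0\nu^{-1/2}$. Write $g_{j,\nu}=\Lambda^j_\nu:(G-\nabla U_\nu)$. With new constants $c,C$, and for any tolerance $\eps_\nu>0$ chosen after $U_{\nu-1}$, we can achieve
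\begin{gather*}
\norm{U_\nu-U_{\nu-1}}_*+\norm{\Lambda^j_\nu-\Lambda^j_{\nu-1}}_\infty\le\eps_\nu,\qquad
\norm{g_{j,\nu}}_1\le(1+C\nu^{-2})\norm{g_{j,\nu-1}}_1+\eps_\nu\qquad(j\le mn),\\
\Ec(g_{j,\nu})\le(1-c/\nu)\Ec(g_{j,\nu-1})+\eps_\nu\qquad(j\le N).
\end{gather*}
We require $\sum_\nu\eps_\nu\le\min\{1,\eps,\norm{G-\nabla U_0}_1\}$. Since $\sum\nu^{-2}<\infty$ and $\sum\nu^{-1}=\infty$, it follows that
\begin{equation}\label{eq:iter}
\norm{U_\nu-U_0}_*\le\min\{1,\eps\},\qquad\norm{\nabla U_\nu-\nabla U_0}_1\le C\norm{G-\nabla U_0}_1,\qquad\Ec(g_{j,\nu})\to0\quad(j\le N).
\end{equation}
If $F$ is continuous in time with values in $L^1$, the second bound also holds for $\norm\cdot_{\infty,1}$.

We make two further requirements. For $j\le N$, approximate $\operatorname{sign}(g_{j,\nu})\ind{\{|g_{j,\nu}|>e^{-2|x|}\}}$ by a test function $\varphi_{j,\nu}$ on the open strip, with $|\varphi_{j,\nu}|\le1$. As $\min\{|g|,e^{-2|x|}\}\le|g|^{1/2}e^{-|x|}$, we can arrange that
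\begin{equation}\label{eq:test}
\int\varphi_{j,\nu}\,g_{j,\nu}-\int|\varphi_{j,\nu}|e^{-2|x|}\ge\norm{g_{j,\nu}}_1-\Ec(g_{j,\nu})-\frac1\nu .
\end{equation}
We take all later tolerances so small that
\begin{equation}\label{eq:later}
\sup_{k>\nu}\Big|\int\varphi_{j,\nu}(g_{j,k}-g_{j,\nu})\Big|\le\frac1\nu,\qquad\sum_{k>\nu}\eps_k\le\exp\big(-\nu-\nu\norm{\nabla U_\nu}_\infty\big).
\end{equation}
The first condition can be met because
\[
g_{j,k}-g_{j,k-1}=(\Lambda^j_k-\Lambda^j_{k-1}):(G-\nabla U_k)-\Lambda^j_{k-1}:\nabla(U_k-U_{k-1}),
\]
and the last term can be integrated by parts. Each $\eps_k$ is subject to finitely many conditions.

\step{Convergence} The sequence $U_\nu$ converges in $\norm\cdot_*$ to a map $U$, and $\Lambda^j_\nu\to\Lambda^j_\infty$ uniformly. By \eqref{eq:iter} and \eqref{eq:sys}, all first derivatives of $U_\nu$ are bounded in $L^1$, so they converge weakly$^*$ to those of $U$. Since $A_j(U_\nu)\to A_j(U)$ uniformly, $U$ is a continuous $BV$ solution. Parts b) and c) follow from \eqref{eq:iter}.

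\step{The absolutely continuous part} Fix $j\le N$. The functions $g_{j,\nu}$ converge weakly$^*$ to $\mu=\Lambda^j_\infty:(G-D_xU)$. Let $f$ be the density of its absolutely continuous part and $\norm\mu$ its mass. By \eqref{eq:test} and \eqref{eq:later},
\[
\norm\mu-\int\min\{|f|,e^{-2|x|}\}\ge\int\varphi_{j,\nu}\,d\mu-\int|\varphi_{j,\nu}|e^{-2|x|}\ge\norm{g_{j,\nu}}_1-\Ec(g_{j,\nu})-\frac2\nu .
\]
The lower limit of the right-hand side is at least $\norm\mu$. Hence $f=0$. Since $\Lambda^1_\infty,\dots,\Lambda^N_\infty$ span $\Wc$, we get $\Pi(G-\nabla U)=0$, which is a).

\step{Uniqueness} In the setting of d), $U$ satisfies the conservation laws and the entropy equality, being a uniform limit of smooth solutions. Let $V$ be an entropy solution with the same datum and with values in a compact set. The relative entropy inequality of Dafermos and DiPerna \cite[Chapter V]{Daf} gives, for almost every $t$,
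\[
\norm{(V-U_\nu)(t,\cdot)}_{L^2}\le C'e^{C'\norm{\nabla U_\nu}_\infty}\norm{(U-U_\nu)(0,\cdot)}_{L^2},
\]
where $C'$ depends only on the system and on that compact set. The right-hand side tends to zero by \eqref{eq:later}, so $V=U$.
\end{proof}

\section{Adding waves to an admissible solution}\label{sec:waves}

The first two lemmas are versions of results in \cite{CB,Gue}. We include the proofs, since it is essential here that the allowed amplitude does not depend on the derivatives of the background solution.

Smooth functions depending on a small $h>0$ are called \emph{moderate} if each of their $C^k$ norms is bounded by a power of $1/h$. They are \emph{negligible} if they are supported in a fixed compact set and each $C^k$ norm is $O(h^M)$ for all $M$.

\begin{lemma}\label{lem:stab}
Consider a system $\de_tu+\sum_jA^h_j(z,u)\de_ju=G^h(z,u)$ on $Q$, for $u$ in an open ball, with a uniformly positive symmetrizer $S^h(z,u)$. Assume that $S^h,A^h_j,G^h$ are moderate, that $S^h,A_j^h$ are bounded in $C^1$, and that $\de_uG^h$ is bounded. Let $\tilde u^h$ be moderate, bounded in $C^1$, with values in a fixed compact subset of the ball, and let it solve the system up to a negligible error.

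If an initial datum differs from $\tilde u^h(0,\cdot)$ by a negligible function, then for small $h$ the corresponding solution $u^h$ is smooth on all of $Q$, and $u^h-\tilde u^h$ is negligible. The same holds with a parameter $s$ in a compact interval, if $\de_s$ is counted among the derivatives.
\end{lemma}

\begin{proof}
The difference $f=u^h-\tilde u^h$ solves
\[
\de_tf+\sum_jA_j^h(z,\tilde u^h+f)\de_jf+B^h(z,f)f=R^h,
\]
where $R^h$ is negligible and $B^h$ is moderate and bounded. A smooth solution exists for a short time, and persists as long as $f$ stays small in $W^{1,\infty}$ \cite[Chapter 2]{Maj}. Let $\norm f_{(j)}$ be the $H^j$ norm at time $t$, computed with the symmetrizer. Fix $k>n+3$ and suppose that $\norm f_{(k)}\le h^M$ on some initial time interval.

Consider the energy estimate of order $j\le k$. Among the terms which are linear in $f$, those of order $j$ have bounded coefficients, because these involve only $B^h$ and first derivatives of $S^h$, $A^h$ and $\tilde u^h$. Those of lower order have coefficients $O(h^{-M_k})$ for some $M_k$. By Moser's inequalities the remaining terms are bounded by $Ch^{-M_k}\norm f_{W^{1,\infty}}\norm f_{(j)}$. If $M\ge M_k$, we get
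\[
\frac d{dt}\norm f_{(j)}\le C\norm f_{(j)}+Ch^{-M_k}\norm f_{(j-1)}+O(h^\infty),\qquad\norm f_{(-1)}:=0 .
\]
Gronwall's lemma and induction on $j$ give $\norm f_{(k)}=O(h^\infty)$. For small $h$ this improves the assumption, which therefore holds on $[0,1]$. Time derivatives are estimated by the equation, and the support by finite speed of propagation. A parameter is treated as one more space variable. It produces no boundary terms, because the system contains no $\de_s$.
\end{proof}

Fix a bound $c_*$ for the propagation speeds of \eqref{eq:sys} and for all $|b^i|$, in the region used in (D1)--(D3). Let $\beta^i=l^i\,(\mathrm dA(U,\xi)r^i)\,r^i$, and fix $a_*\in(0,1)$ with $4a_*|\beta^i|\le1$ in that region for all $i$.

Given a family and $s\in I$, an \emph{amplitude for $s$} is a smooth function $a\colon Q\to[0,a_*]$ with bounded support which is constant along the $s$-rays. Let $\Gamma(z)$ be the integral of $\alpha\,\beta^i(U,\nabla\psi)\,dt$ along the $s$-ray from time $0$ to $z$. Since $|a\Gamma|\le1/2$, the formula
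\begin{equation}\label{eq:profile}
\sigma\big(z,\theta+a\Gamma\sin\theta\big)=\alpha\,a\sin\theta
\end{equation}
defines a smooth function $\sigma$ on $Q\times\mathbb T$. By \eqref{eq:eik} and the method of characteristics,
\begin{equation}\label{eq:burgers}
X\sigma+\kappa\sigma+\beta^i\sigma\de_\theta\sigma=0,\qquad\av\sigma=0 .
\end{equation}
We call $w=\de_\theta\sigma$ the \emph{profile} of $a$. Differentiating \eqref{eq:profile} and using $1/2\le\alpha\le2$, we find
\begin{equation}\label{eq:w}
\av w=0,\qquad|w|\le4a,\qquad\av{w^2}=\alpha^2a^2\Big\langle\frac{\cos^2\theta}{1+a\Gamma\cos\theta}\Big\rangle\ge\frac{a^2}{12}.
\end{equation}

\begin{lemma}[one wave]\label{lem:wave}
Let $U$ be a smooth solution with a family of type $i$. Let $\phi=\psi(\cdot,s)$, and let $a$ be an amplitude for $s$ such that $a(0,\cdot)$ is supported in the open ball $B_R$. For small $h$ there are smooth solutions
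\begin{equation}\label{eq:Uh}
U^h=U+h\,\mathsf U(z,\phi/h,h)+\text{negligible},
\end{equation}
where $\mathsf U\in C^\infty(Q\times\mathbb T\times[0,1])$ has compact support and $\mathsf U|_{h=0}=\sigma\,r^i(U,\nabla\phi)$. Moreover $U^h=U$ for $|x|\geq R+c_*t$. In particular,
\begin{equation}\label{eq:gradUh}
\nabla U^h=\nabla U+w(z,\phi/h)P^i(z,s)+O(h)\qquad\text{uniformly in }Q .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. The matrix $\mathcal M=\de_t\phi\,\mathrm{Id}+A(U,\nabla\phi)$ has kernel $\R r$ and range $\ker l$, on which it is invertible. Put $B(V,V')=(\mathrm dA(U,\nabla\phi)V)V'$. The formal series $U+\sum_{k\ge1}h^kU_k(z,\phi/h)$ solves \eqref{eq:sys} if $\mathcal M\de_\theta U_1=0$ and
\begin{align}
\mathcal M\de_\theta U_2+\Lc_UU_1+B(U_1,\de_\theta U_1)&=0,\label{eq:o1}\\
\mathcal M\de_\theta U_{k+1}+\Lc_UU_k+B(U_1,\de_\theta U_k)+B(U_k,\de_\theta U_1)&=G_k\qquad(k\ge2).\label{eq:ok}
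\end{align}
Here $G_k$ is a local expression in $U_1,\dots,U_{k-1}$ which vanishes with them. Write $U_k=\av{U_k}+\sigma_kr+U_k^\perp$, where $\sigma_k$ and $U_k^\perp$ have mean zero and $lU_k^\perp=0$.

Take $U_1=\sigma r$. By \eqref{eq:burgers}, the sum of the last two terms in \eqref{eq:o1} has mean zero and is annihilated by $l$. So \eqref{eq:o1} determines $U_2^\perp$. Suppose that $U_1,\dots,U_{k-1}$ and $U_k^\perp$ are known. The function $\sigma_k$ enters the two terms containing $B$ through $\de_\theta(\sigma\sigma_k)B(r,r)$, and $\av{U_k}$ enters them through $\de_\theta\sigma\,B(\av{U_k},r)$. Both expressions have mean zero. Hence the mean of \eqref{eq:ok} prescribes $\Lc_U\av{U_k}$, and we solve this linear symmetrizable system with zero initial datum. Next, applying $l$ to \eqref{eq:ok} equates
\[
X\sigma_k+\kappa\sigma_k+\beta\,\de_\theta(\sigma\sigma_k)
\]
with a known function of mean zero. We solve this transport equation with zero initial datum, and the solution has mean zero. What remains of \eqref{eq:ok} determines $U^\perp_{k+1}$.

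All the $U_k$ are supported in $\{|x|\le R'+c_*t\}$ for some $R'<R$. Borel's lemma gives $\mathsf U$, supported in the same set, whose Taylor series in $h$ is $\sum_kh^{k-1}U_k$. Then $U+h\mathsf U(z,\phi/h,h)$ is moderate, bounded in $C^1$, and solves \eqref{eq:sys} up to a negligible error. Lemma \ref{lem:stab} provides $U^h$ with the same initial datum, and finite speed of propagation gives the claim on the support. We note for later use that one may add to this datum any negligible function supported in $\overline{B_R}$.
\end{proof}

The next lemma is what allows the construction to be repeated. The wave changes $\nabla U$, and in general also $\nabla^2\psi$ and $\kappa$, by amounts that do not vanish with $h$. The quantities in \eqref{eq:close}, however, hardly move.

\begin{lemma}[persistence of transversal families]\label{lem:persist}
In the setting of Lemma \ref{lem:wave}, let $(I,\psi,\alpha)$ now denote any family for $U$, of any type, which is transversal to $\phi$. For small $h$ there is a family $(I,\psi^h,\alpha^h)$ of the same type for $U^h$ such that, uniformly in $Q\times I$,
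\[
\nabla\psi^h\to\nabla\psi,\qquad\nabla\de_s\psi^h\to\nabla\de_s\psi,\qquad\alpha^h\to\alpha .
\]
Amplitudes with fixed initial values, and their profiles, also converge uniformly.
\end{lemma}

\begin{proof}
\step{The phases} We look for a formal solution $\psi+\sum_{k\ge2}h^k\psi_k(z,s,\phi/h)$ of the equation $\de_t\psi^h+\lambda(U^h,\nabla\psi^h)=0$. With $\psi_1=0$, its gradient is $\nabla\psi+\sum_{k\ge1}h^k(\de_\theta\psi_{k+1}\nabla\phi+\nabla\psi_k)$. The terms of order $h^k$ give
\[
(X\phi)\,\de_\theta\psi_{k+1}+X\psi_k=H_k\qquad(k\ge1),
\]
where $H_k$ depends only on the $U_j$, on $\psi_1,\dots,\psi_{k-1}$ and on $\de_\theta\psi_k$. The function $H_1=-\mathrm d\lambda\,U_1$ has mean zero and $X\phi\ne0$, so the first equation determines $\de_\theta\psi_2$. For $k\ge2$ we solve $X\av{\psi_k}=\av{H_k}$ with zero initial datum, and then divide by $X\phi$ to find $\de_\theta\psi_{k+1}$. All these functions are supported in a fixed cone $\{|x|\le R+c_*t\}$. Borel's lemma gives $\tilde\psi^h=\psi+h^2\Xi(z,s,\phi/h,h)$, which solves the equation up to a negligible error.

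The field $\nabla\tilde\psi^h$ is bounded in $C^1$ and solves, up to a negligible error, the system
\[
\de_tu+b(U^h,u)\cdot\nabla u=-\mathrm d\lambda(U^h,u)\nabla U^h .
\]
Since $U^h$ is moderate and bounded in $C^1$, Lemma \ref{lem:stab} gives an exact solution $u$ with the same datum. Its curl solves a linear homogeneous transport equation, and so vanishes. Thus $\psi^h=\tilde\psi^h|_{t=0}-\int_0^t\lambda(U^h,u)$ has gradient $u$, solves the eikonal equation, and differs from $\tilde\psi^h$ by a negligible function. With $V=(U,\nabla\psi)$ and $V^h=(U^h,\nabla\psi^h)$, we have obtained
\begin{equation}\label{eq:Vh}
V^h=V+h\,\mathsf V(z,s,\phi/h,h)+\text{negligible}
\end{equation}
for a smooth $\mathsf V$ with compact support. As $\phi$ does not depend on $s$, both $V^h-V$ and $\de_s(V^h-V)$ are $O(h)$.

\step{The transport equation} The coefficient $\kappa$ is linear in the first derivatives of $V$. That is, $\kappa=\sum_{j=0}^nk_j(V)\de_jV$ for fixed smooth covectors $k_j$, where $\de_0=\de_t$. Put $\chi=\sum_jk_j(V)\mathsf V|_{h=0}\,\de_j\phi$. By \eqref{eq:Vh}, and since $X^h\phi=X\phi+O(h)$,
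\[
\kappa^h=\kappa+\de_\theta\chi(z,s,\phi/h)+O(h)=\kappa+X^h\Big[\frac{h\,\chi(z,s,\phi/h)}{X\phi}\Big]+O(h).
\]
The field $X$ is Lipschitz and $X^h-X=O(h)$. So the rays of $X^h$ and of $X$ through a common point stay at distance $O(h)$. By the last formula, the integrals of $\kappa^h$ and of $\kappa$ along these rays differ by $O(h)$. Hence the solution of $X^h\alpha^h+\kappa^h\alpha^h=0$ with the initial values of $\alpha$ is $\alpha+O(h)$, and it equals $1$ outside a compact set.

The strict inequality \eqref{eq:close} therefore persists. The convergence of the rays also gives that of $a$ and $\Gamma$, and hence that of $w$, by \eqref{eq:profile}.
\end{proof}

Waves with widely separated frequencies now behave like independent random variables.

\begin{proposition}\label{prop:super}
Let $U$ be admissible, let $s_1,\dots,s_K\in I^i\setminus\{s^i\}$ be distinct, and let $a_k$ be an amplitude for $s_k$, with profile $w_k$. Let $\theta_1,\dots,\theta_K$ be independent and uniformly distributed in $\mathbb T$, and put
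\[
Z(z)=\sum_{k=1}^Kw_k(z,\theta_k)P^i(z,s_k).
\]
There is a sequence of admissible solutions $U^\nu$ such that $U^\nu-U$ is bounded in $C^1$ and supported in a fixed compact set, $U^\nu\to U$ and $\Lambda^{j,\nu}\to\Lambda^j$ uniformly, and
\begin{equation}\label{eq:young}
\int_{\R^n}\Psi(z,\nabla U^\nu)\,dx\to\int_{\R^n}\Ex\,\Psi(z,\nabla U+Z)\,dx\qquad\text{uniformly in }t
\end{equation}
for every $\Psi\in C_c(Q\times\R^{m\times n})$. In particular, $\norm{U^\nu-U}_*\to0$.
\end{proposition}

\begin{proof}
Restrict the family of type $i$ to disjoint small intervals containing $s^i,s_1,\dots,s_K$. Together with the families of the other types, we have $N+K$ families. By Lemma \ref{lem:basic}, each phase $\phi_k=\psi(\cdot,s_k)$ has the property that all these families, except its own, are transversal to it. We prove the statement for any collection of families with this property, by induction on $K$, together with the bound $\limsup_\nu\norm{U^\nu-U}_{C^1}\le CK$. The case $K=0$ is trivial.

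Let $U^h$ be given by Lemma \ref{lem:wave} for $\phi_1$ and $a_1$, and discard the family of $\phi_1$. By Lemma \ref{lem:persist} all the others persist. By \eqref{eq:Xphi}, so does their transversality. Keeping the initial values of $a_2,\dots,a_K$, we obtain a random field $Z^h$ which converges uniformly to $\sum_{k\ge2}w_kP^i(\cdot,s_k)$. The inductive hypothesis gives solutions $U^{h,\nu}$ for which the left-hand side of \eqref{eq:young} tends, as $\nu\to\infty$, to
\[
\int\Ex\,\Psi(z,\nabla U^h+Z^h)\,dx .
\]
Since $\nabla\phi_1\ne0$, we have $\int f(z,\phi_1/h)\,dx\to\int\av f\,dx$ uniformly in $t$ for $f\in C_c(Q\times\mathbb T)$. Indeed, this follows by integration by parts when $f$ is a smooth trigonometric polynomial in $\theta$, and then by density. By \eqref{eq:gradUh}, the displayed integral therefore tends to the right-hand side of \eqref{eq:young} as $h\to0$. A diagonal argument, with a countable dense set of functions $\Psi$, gives the sequence. If all $a_k(0,\cdot)$ are supported in $B_R$, all the perturbations are supported in $\{|x|\le R+c_*t\}$. The last assertion holds because $\omega(\ell)/\ell\to\infty$.
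\end{proof}

\section{Localizing the waves}\label{sec:loc}

We start with a planar Besicovitch configuration. It is a variant of the digit constructions of Sawyer \cite{Saw} and Keich \cite{Kei}; see also \cite{Fal} for sets with prescribed projections.

\begin{lemma}\label{lem:planar}
Let $\eta\in(0,1)$ and $c_\eta=\frac\eta{10}e^{-8/\eta}$. For all $R>2$ and $\eps'>0$ there are $K\geq1$ and $u_k,v_k\in[-1,1]$, $k=1,\dots,K$, such that, with $\Delta=c_\eta/K$, the intervals
\[
D_k(\tau)=u_k+\tau v_k+[-2\Delta,2\Delta]
\]
are pairwise disjoint for $|\tau|\le1$, and their union has measure at most $\eps'$ for $1+\eta\le|\tau|\le R$.
\end{lemma}

\begin{proof}
For a large integer $M$ and $0\le j\le2M$ let
\[
m_j=\frac{\min\{2j/M-1,1\}}{1+\eta},\qquad p_j(\tau)=e^{-4j/(\eta M)}(1+\tau m_j).
\]
We index the intervals by $k\in\{0,1\}^{2M}$, so that $K=4^M$, and define $u_k+\tau v_k=\sum_{j=1}^{2M}k_j2^{-j}p_j(\tau)$.

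Let $|\tau|\le1$. Since $1+\tau m_j\ge\eta/2$ and $|m_{j+1}-m_j|\le2/M$, the sequence $p_j(\tau)$ is nonincreasing and bounded below by $5c_\eta$. If two words first differ at the digit $j$, the corresponding centers are at distance at least $p_j(2^{-j}-\sum_{j<i\le2M}2^{-i})\ge5\Delta$.

Let $1+\eta\le|\tau|\le R$. There is $j_0\le M$ with $|m_{j_0}+1/\tau|\le2/M$. Then $|p_j(\tau)|\le2R(1+j-j_0)/M$ for $j\ge j_0$, so the digits after $j_0$ move the center by at most $6R\,2^{-j_0}/M$. The union is covered by $2^{j_0}$ intervals of radius $6R\,2^{-j_0}/M+2\Delta$. Its measure is at most $12R/M+2^{-M}$.
\end{proof}

By a \emph{tube} we mean a compact union of $s$-rays with a common $s$.

\begin{lemma}\label{lem:tubes}
Consider a family, a nondegenerate interval $I'\subset I$, a bounded open set $O\subset(0,1)\times\R^n$ and $\eps>0$. There are finitely many tubes $T_k$, with parameters in $I'$, and compact intervals $J_k\subset(0,1)$ such that:
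\begin{enumerate}[label=\alph*)]
\item the inner parts $T_k\cap\{t\in J_k\}$ are pairwise disjoint subsets of $O$, of total measure at least $\frac34|O|$;
\item $\displaystyle\int_{\R^n}\Big(\sum_{k:\,t\notin J_k}\ind{T_k}(t,x)\Big)^{1/2}dx\le\eps$ for every $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: coordinates} Let $e=e^i$, and translate $s$ so that $0$ is interior to $I'$. Differentiating \eqref{eq:eik} in $s$ gives
\begin{equation}\label{eq:jacobi}
X\de_s\psi=0,\qquad X\de_s^2\psi=-\nabla^2_\xi\lambda^i[\nabla\de_s\psi,\nabla\de_s\psi].
\end{equation}
We label the $s$-ray through $z$ by $Y(z,s)\in\R^n$, where $Y_1=\de_s\psi$ and $(Y_2,\dots,Y_n)$ is the projection onto $e^\perp\cong\R^{n-1}$ of the initial point of the ray. Since $e\cdot\nabla Y_1\ge|e|^2/2$, the map $x\mapsto Y(t,x,s)$ is a diffeomorphism for $t=0$, hence for all $t$. We use $y=Y(z,0)$ as space variable. The $s$-ray with label $\zeta$ becomes
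\[
y=\zeta+s\,\gamma(t,\zeta)+O(s^2),\qquad\gamma=-\de_sY|_{s=0},
\]
and the Jacobian of $\zeta\mapsto y$ is $1+O(s)$. By \eqref{eq:jacobi} and (D1),
\begin{equation}\label{eq:mono}
1/2\le|\de_t\gamma_1|\le2 .
\end{equation}
Everything below takes place in a fixed bounded set, where $dx$ and $dy$ are comparable. It thus suffices to work with $dy$, and to cover a fraction of $O$ arbitrarily close to one at an arbitrarily small \emph{cost}. The cost is the supremum in $t$ of the integral in b). It is subadditive under unions of collections of tubes.

\step{Step 2: one thin box} Fix an integer $L\ge1$ and let $\eta=1/(8L)$. Let $y^0$ be a point and $J\subset(0,1)$ a compact interval with $\ell/2\le|J|\le\ell\le1$. Abbreviate $\gamma(t)=\gamma(t,y^0)$. By \eqref{eq:mono} there are $t_J\in J$ and $d\in[\ell/8,\ell]$ such that
\[
\tau(t)=\big(\gamma_1(t)-\gamma_1(t_J)\big)/d
\]
is monotone and maps $J$ onto $[-1,1]$. We have $|\tau|\le16/\ell$. The \emph{transition times}, at which $1<|\tau|<1+\eta$, are within distance $\ell/(4L)$ from $J$.

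Apply Lemma \ref{lem:planar} with $R=16/\ell$ and some $\eps'$. For small $\varrho>0$ let $T_k$ be the tube with parameter $s_k=\varrho v_k/d$ and labels in
\[
y^0-s_k\gamma(t_J)+\varrho\big([u_k-\Delta,u_k+\Delta]\times[-1,1]^{n-1}\big).
\]
The ray with label $\zeta$ is $y=\zeta+s_k\gamma(t)+O(\varrho^2)$, uniformly in $y^0$ and $J$. Hence, if $\varrho$ is small in terms of $\ell$ and $\Delta$, every $(t,y)\in T_k$ satisfies
\[
y_1-y^0_1\in\varrho D_k(\tau(t)),\qquad|y-y^0|_\infty<C_1\varrho\ \text{ if }t\in J,\qquad|y-y^0|_\infty<C_1\varrho/\ell\ \text{ for all }t .
\]
Here $C_1\ge1$ depends only on a bound for $\de_t\gamma$. So the inner parts are disjoint and lie in the box $J\times(y^0+(-C_1\varrho,C_1\varrho)^n)$.

At each time, the sum of the measures of the sections of the $T_k$ lies between $\mathfrak a/2$ and $2\mathfrak a$, where
\[
\mathfrak a=c_\eta(2\varrho)^n=c_1(2C_1\varrho)^n,\qquad c_1=c_\eta C_1^{-n}.
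\]
The integral in b) vanishes for $t\in J$, and is at most $2\mathfrak a$ at transition times. At all other times, by the Cauchy--Schwarz inequality, it is at most
\begin{equation}\label{eq:far}
\big(2\mathfrak a\cdot\eps'\varrho\,(2C_1\varrho/\ell)^{n-1}\big)^{1/2}\le C(\ell)\sqrt{\eps'}\,\varrho^n .
\end{equation}

\step{Step 3: a fixed fraction of $O$} Let $D>0$ bound the measure of all time sections of $O$. Choose finitely many disjoint closed cubes in $O$, with a common side $\ell$, which cover at least half of $O$. Divide the base of each cube into equal cubes of side $2C_1\varrho$, with $\varrho$ such that their number is a multiple of $L$. If the large cube occupies the times $[t_0,t_0+\ell]$, apply Step 2 at the center of each small cube with one of the intervals
\[
J^{(j)}=\Big[t_0+\frac{j\ell}{4L},\,t_0+\ell-\frac{j\ell}{4L}\Big],\qquad j=1,\dots,L,
\]
using each of them equally often. The inner parts cover at least $c_1|O|/8$.

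The transition times for $J^{(j)}$ lie in $J^{(j-1)}\setminus J^{(j)}$. So at any time, only large cubes that meet this time have boxes in transition, and in each of them the proportion of such boxes is at most $1/L$. Together they contribute at most $2c_1D/L$ to the cost. The total number of boxes is at most $C(\ell,O)\varrho^{-n}$. By \eqref{eq:far}, the other boxes contribute at most $c_1D/L$, if we choose first $\eps'$ and then $\varrho$ small enough. The cost is therefore at most $3c_1D/L$.

\step{Step 4: exhaustion} Remove the inner parts from $O$ and repeat Step 3 in the remaining open set, with the same $L$, $c_1$ and $D$. After $\lceil M/c_1\rceil$ rounds the uncovered fraction is at most $e^{-M/8}$, and the cost is at most $3(M+1)D/L$. We choose $M$ large, and then $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\norm\cdot$ stand for $\norm\cdot_{\infty,1}$ if $G\in C([0,1],L^1(\R^n))$, and for $\norm\cdot_1$ otherwise. Let $\eps_1\in(0,1)$ be small. The constants in $O(\cdot)$ may depend on $\norm{g_i}$.

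\step{Step 1: the amplitudes} Choose a finite sum $g=\sum_Og_O\ind O$, over disjoint open cubes in $Q$ of diameter at most one, with $\norm{g-g_i}\le\eps_1$. Choose an interval $I'\subset I^i\setminus\{s^i\}$ such that $|P^i(z,s)-P^i(z)|\le\eps_1$ on $Q\times I'$. Apply Lemma \ref{lem:tubes} to each cube $O$, with a very small cost, and modify the result as follows.

First replace the indicator function of each tube by a smooth function with values in $[0,1]$, constant along the same rays, equal to $1$ on the tube and supported in a slightly larger one. Then multiply it by $q|g_O|M^{-1/2}$ and list it $M$ times, with $M$ so large that the result is at most $a_*$. Finally, keeping the initial values of these functions, move their parameters slightly within $I'$ so that they are all distinct.

The original inner parts are disjoint compact subsets of the cubes, and this is stable under small changes. We thus obtain amplitudes $a_k$ for distinct $s_k\in I'$, and intervals $J_k$, such that $\Sigma=\sum_{k:\,t\in J_k}a_k^2$ and $\Sigma'=\sum_{k:\,t\notin J_k}a_k^2$ satisfy
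\begin{equation}\label{eq:var}
\Sigma\le q^2g^2,\qquad\int_O\Sigma\ge\tfrac12q^2g_O^2|O|,\qquad\norm{\sqrt{\Sigma'}}_{\infty,1}\le\eps_1 .
\end{equation}

\step{Step 2: the random field} Write the field $Z$ of Proposition \ref{prop:super} as
\[
Z=WP^i+Z',\qquad W=\sum_{k:\,t\in J_k}w_k(z,\theta_k).
\]
Both $W$ and $Z'$ are sums of independent variables of mean zero. By \eqref{eq:w} and \eqref{eq:var},
\[
\Ex W^2\ge\Sigma/12,\qquad\Ex W^4\le3(16\Sigma)^2\le Cq^4g^4,\qquad\Ex|Z'|^2=O(\eps_1^2\Sigma+\Sigma').
\]
In particular $\norm{\Ex|Z'|}=O(\eps_1)$, and $W=0$ where $g=0$. For all real $y$ and an absolute constant $C$,
\[
|1-y|\le1-y+2y^4,\qquad|1-y|^{1/2}\le1-\frac y2-\frac{y^2}{16}+Cy^4 .
\]
We apply these inequalities to $y=W/g$. The first one gives, at every point,
\begin{equation}\label{eq:mass}
\Ex|g-W|\le(1+Cq^4)|g| .
\end{equation}
For the second, we use \eqref{eq:var} and the fact that $e^{-|x|}$ varies at most by a factor $3$ on each cube. If $q_0$ is small, we obtain
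\begin{equation}\label{eq:gain}
\Ex\,\Ec(g-W)\le(1-2cq^2+Cq^4)\Ec(g)\le(1-cq^2)\Ec(g).
\end{equation}

\step{Step 3: conclusion} Let $U^\nu$ be given by Proposition \ref{prop:super}, and let $g_j^\nu=\Lambda^{j,\nu}:(G-\nabla U^\nu)$. Approximating $G$ in $\norm\cdot$ by continuous fields with compact support, we deduce from \eqref{eq:young} that
\[
\norm{g_j^\nu}\to\big\|\Ex|g_j-\Lambda^j:Z|\big\|,\qquad\Ec(g^\nu_j)\to\Ex\,\Ec(g_j-\Lambda^j:Z),
\]
and the first limit also holds for $\norm\cdot_1$. Up to an error $R$ with $\norm{\Ex|R|}=O(\eps_1)$, the function $g_j-\Lambda^j:Z$ equals $g_j$ if $j\ne i$, and $g-W$ if $j=i$. By the Cauchy--Schwarz inequality, such an error changes $\Ex\,\Ec$ by $O(\sqrt{\eps_1})$. In view of \eqref{eq:mass} and \eqref{eq:gain}, $\hat U=U^\nu$ satisfies \eqref{eq:s1}--\eqref{eq:s3}, and the additional bound, once $\eps_1$ is small and $\nu$ is large.
\end{proof}

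\section{Examples and further observations}\label{sec:ex}

\subsection{Irrotational compressible flows}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $c_s=\sqrt{p'(\rho)}$. In the variables $(\rho,v)$ the eigenvalues are $v\cdot\xi$, which is linear in $\xi$, and $v\cdot\xi\pm c_s|\xi|$, which are simple and have nonzero Hessian. The eigenvectors of the latter are $r=(\rho/c_s,\pm\xi/|\xi|)$. Taking sums and differences of the matrices $r\otimes\xi$, we find $\Wc=\R^n\times\R^{n\times n}_{\rm sym}$.

New solutions are only ever produced by Lemma \ref{lem:wave}. It is therefore enough to show that $U^h$ can be taken irrotational when $U$ is. Let $v+\sum_kh^kv_k$ be the velocity of the formal solution, and $\sum_{k\ge0}h^k\Omega_k(z,\theta)$ its vorticity. Then $\av{\Omega_0}=\curl v=0$, and $\av{\Omega_k}=\curl\av{v_k}$ vanishes at $t=0$ for $k\geq1$. The formal series satisfy the vorticity equation
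\[
(\de_t+v\cdot\nabla)\Omega+\Omega\nabla v+(\nabla v)^T\Omega=0 .
\]
Suppose that $\Omega_k$ is the first nonzero coefficient. The terms of order $h^{k-1}$ give $(\de_t\phi+v\cdot\nabla\phi)\de_\theta\Omega_k=0$. The first factor equals $\mp c_s|\nabla\phi|\ne0$, so $\Omega_k=\av{\Omega_k}$. The mean of the terms of order $h^k$ then says that $\Omega_k$ solves the vorticity equation with the background velocity $v$. As it vanishes initially, $\Omega_k=0$, a contradiction.

Thus the initial velocity perturbation in Lemma \ref{lem:wave}, which is supported in a fixed compact subset of $B_R$, has negligible curl. On a ball, the curl of a compactly supported field has a compactly supported primitive, given by a linear operator that is bounded in all Sobolev norms \cite{CM}. Subtracting this negligible primitive makes the datum irrotational, and then $U^h$ is irrotational for all times.

For irrotational solutions $\Pi\nabla U=\nabla U$, so a) follows by taking $U_0=\Ub$. For b), take $F=0$, a modulus equal to $\ell\log(1/\ell)$ near zero, and a nonconstant irrotational smooth solution $U_0$ with small datum. By uniqueness, $U_0(t,\cdot)$ is nonconstant for every $t\in[0,1]$, and so is $U(t,\cdot)$ if $\eps$ is small. Since $D_xU$ is concentrated on a null set, Fubini's theorem shows that $D_xU(t,\cdot)$ is singular for almost every $t$. It has no jump part, because $U$ is continuous. The remaining claims follow from parts b)--d) of Theorem \ref{thm:main}, the energy being a strictly convex function of $(\rho,\rho v)$ for $\rho>0$.
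\end{proof}

\begin{remark}
$SBV$ regularity fails for every system with at least one curved mode. Indeed, take $U_0=\Ub$ and a time-independent $F$ with $\int F\,dx\ne0$. The derivative of a function in $BV(\R^n)$ has integral zero, so $U(t,\cdot)$ has a nonzero Cantor part for almost every $t$.
\end{remark}

\subsection{The space \texorpdfstring{$\Wc$}{W} and linear systems}

Suppose that every repeated factor of $\det(\tau\,\mathrm{Id}+A(\Ub,\xi))$ is linear. Let $\tau+b_1\cdot\xi,\dots,\tau+b_k\cdot\xi$ be its distinct linear factors, which are real by hyperbolicity. For almost every $\xi$, each eigenvalue of $A(\Ub,\xi)$ other than the $b_j\cdot\xi$ is simple, hence locally analytic. If its Hessian vanished on a set of positive measure, it would be linear, by homogeneity, and would give a further linear factor. Therefore:
\begin{equation}\label{eq:ae}
\text{for a.e. $\xi$, every eigenvector whose eigenvalue is none of the $b_j\cdot\xi$ gives a curved mode.}
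\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Here $k=0$, so $\R^m\otimes\xi\subset\Wc$ for almost every $\xi$, by \eqref{eq:ae}. Hence $\Wc=\R^{m\times n}$. A strictly hyperbolic system has no repeated factor. If it had a linear eigenvalue, this would occupy the same place $j$ in the increasing order for all $\xi\ne0$, since $n\ge2$. Replacing $\xi$ with $-\xi$ gives $j=m+1-j$, which is impossible for even $m$.
\end{proof}

\begin{remark}[$\mathcal A$-free measures]\label{rem:linear}
Let $\mathcal A=\de_t+\sum_jA_j\de_j$ have constant symmetric coefficients and satisfy the assumption of Corollary \ref{cor:generic}. Given $f\in L^1(Q,\R^m)$, apply Theorem \ref{thm:main} with $U_0=\Ub$ and $F=f\otimes(1,0,\dots,0)$. Then $D_{x_1}U=f+\sigma$, where $\sigma$ is singular, has mass at most $C\norm f_1$, and $\mathcal A(f+\sigma)=0$ in the open strip. This is the balancing property of \cite{DMG} without the rectifiability of $\sigma$. The restriction to a strip is necessary: a finite $\mathcal A$-free measure on $\R^{1+n}$ has a continuous Fourier transform supported in the characteristic cone, and so is zero.
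\end{remark}

For linear systems, the component that Theorem \ref{thm:main} does not prescribe is in fact rigid.

\begin{proposition}
Let the $A_j$ be constant and symmetric, and let every repeated factor of the characteristic polynomial be linear. If $U$ is a continuous $BV$ solution and $f=(1-\Pi)\nabla U$ vanishes for $t<t_0$, with $t_0>0$, then $f=0$ almost everywhere in $Q$.
\end{proposition}

\begin{proof}
The Fourier transform of $U-\Ub$ in $x$ evolves by $e^{-\mathrm itA(\xi)}$. By \eqref{eq:ae}, that of $(1-\Pi)D_xU$ is, for almost every $\xi$, a linear combination of the functions $e^{-\mathrm itb_j\cdot\xi}$. Let $\mathsf T_j$ be composition with the translation by $h(1,b_j)$. Then $\prod_{j=1}^k(\mathsf T_j-1)$ annihilates $(1-\Pi)D_xU$ in $\{0<t<1-kh\}$. Translations preserve the Lebesgue decomposition, so this operator annihilates $f$ too. If $k=0$ we are done. Otherwise the identity expresses $f$ at time $t+kh$ through its values at the times $t,\dots,t+(k-1)h$. Choosing $kh<t_0$, we conclude by induction.
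\end{proof}

\section{A Lusin-type property}\label{sec:lusin}

\begin{proof}[Proof of Theorem \ref{thm:lusin}]
We construct admissible solutions $V_k$ and decreasing sets $\Omega_k$, starting from $V_0=\Ub$ and $\Omega_0=\Omega$. Put $F_k=(F-\Pi\nabla V_k)\ind{\Omega_k}$. If $F_k=0$ we stop and take $U=V_k$, $E=\Omega\setminus\Omega_k$.

The proof of \eqref{eq:iter} used only the admissibility of the initial solution. We run that iteration from $V_k$, with $G=\nabla V_k+F_k$ and with $2^{-k-1}\eps$ in place of $\eps$. Since $\Ec(g_{j,\nu})\to0$ for $j\le N$ and $|\Omega|<\infty$, the fields
\[
\Pi(G-\nabla U_\nu)=\sum_{j\le N}g_{j,\nu}\,\Pi P^j_\nu
\]
tend to zero in measure on $\Omega$. On $\Omega_k$ they equal $F-\Pi\nabla U_\nu$. Taking $V_{k+1}=U_\nu$ with $\nu$ large, we can thus find $\Omega_{k+1}\subset\Omega_k$ such that
\begin{gather*}
|\Omega_k\setminus\Omega_{k+1}|<2^{-k-1}\eps,\qquad\norm{F_{k+1}}_1\le2^{-k-1}\norm F_{L^1(\Omega)},\\
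\norm{V_{k+1}-V_k}_*\le2^{-k-1}\eps,\qquad\norm{\nabla V_{k+1}-\nabla V_k}_1\le C\norm{F_k}_1 .
\end{gather*}
The sequence $V_k-\Ub$ converges uniformly and in $W^{1,1}$, the time derivatives being controlled by \eqref{eq:sys}. The limit $U$ of $V_k$ and the set $E=\Omega\setminus\bigcap_k\Omega_k$ have the required properties. For \eqref{eq:euler}, all the $V_k$ can be taken irrotational by the proof of Theorem \ref{thm:euler}.
\end{proof}

\end{document}
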